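\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\IM}{{\rm I}^{\mathcal M}}
\newcommand{\IE}{{\rm I}^{\exp}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Galois symmetries of iterated integrals\\ on the noncommutative plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf Abstract}. Goncharov's formula for the coproduct of motivic iterated integrals concerns sequences of points on a line. We show that it is a special case of a formula of the same shape for sequences of lines in the symplectic plane. The new integrals are exponential periods. Besides multiple polylogarithms they include volumes of orthoschemes, iterated exponential integrals and error functions, and Euler's constant. We determine the Hopf algebra which they generate over $\overline\Q$: its spectrum is an extension of the unipotent mixed Tate Galois group by an explicit free group. We also prove that the same formula computes the coproduct of iterated integrals on a punctured elliptic curve.

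The background on exponential motives is collected in the Appendix.

\medskip
{\bf 1. Iterated integrals in the Weyl algebra}. For $a_i\in\overline\Q$, Goncharov [G1] defined elements $\IM(a_0;a_1,\dots,a_n;a_{n+1})$ of the Hopf algebra $\cA(\overline\Q)$ of framed mixed Tate motives. His main theorem is the formula
\begin{multline}\label{gon}
\Delta\IM(a_0;a_1,\dots,a_n;a_{n+1})=\\
\sum_{0=i_0<\dots<i_{r+1}=n+1}\IM(a_0;a_{i_1},\dots,a_{i_r};a_{n+1})\otimes
\prod_{p=0}^r\IM(a_{i_p};a_{i_p+1},\dots,a_{i_{p+1}-1};a_{i_{p+1}}).
\end{multline}
The underlying integral is a matrix element of the operator
$\partial^{-1}(t-a_1)^{-1}\partial^{-1}\cdots(t-a_n)^{-1}\partial^{-1}$. We replace $\partial$ and $t-a_i$ by arbitrary elements of degree one of the Weyl algebra.

Let $k\subset\C$ be algebraically closed. Fix a square root $\sqrt c$ of every $c\in k$. A {\it line} is an element $\ell=\alpha\partial+\beta t+\gamma$ with $\alpha,\beta,\gamma\in k$ and $(\alpha,\beta)\ne0$. We also view it as an affine function on the plane with coordinates $t,\partial$. The words {\it parallel} and {\it distinct} refer to zero sets. The commutator $[\ell,\ell']=\alpha\beta'-\alpha'\beta$ vanishes exactly for parallel lines.

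A {\it chain} is a sequence of lines $(\ell_0;\ell_1,\dots,\ell_n;\ell_{n+1})$ with $[\ell_i,\ell_{i+1}]\ne0$ for all $i$ and $[\ell_0,\ell_{n+1}]\ne0$. Lines may be repeated. Let $O$ be the point $\ell_0=\ell_{n+1}=0$. Put
\begin{equation}\label{Q}
Q(s)=\frac12\sum_{i,j=1}^nA_{ij}s_is_j+\sum_{i=1}^n\ell_i(O)s_i,\qquad
A_{ij}=A_{ji}=\frac{[\ell_0,\ell_i][\ell_j,\ell_{n+1}]}{[\ell_0,\ell_{n+1}]}\quad(i\le j).
\end{equation}
The integral attached to the chain is
\begin{equation}\label{int}
\frac{\rho}{(2\pi)^{n/2}}\int_{s_i\ge0}e^{-Q(s)}ds_1\cdots ds_n,\qquad
\rho=\frac{\prod_{i=0}^n\sqrt{[\ell_i,\ell_{i+1}]}}{\sqrt{[\ell_0,\ell_{n+1}]}}.
\end{equation}
To motivate it, write $\ell^{-1}=\int_0^\infty e^{-s\ell}ds$. Wick's rule then formally turns the matrix element of $\ell_1^{-1}\cdots\ell_n^{-1}$ between the states killed by $\ell_0$ and $\ell_{n+1}$ into a multiple of (\ref{int}).

Let $\cA^{\exp}(k)$ be the Hopf algebra of framed {\it mixed Gaussian motives}. These are the iterated extensions of the rank one exponential motives with periods $e^{-c}(2\pi)^{m/2}$, where $c\in k$ and $m\in\Z$. In Chapter 3 we attach to every chain an element
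$$\IE(\ell_0;\ell_1,\dots,\ell_n;\ell_{n+1})\in\cA^{\exp}(k),\qquad \IE(\ell_0;\ell_1)=1.$$
For distinct lines it is the framed motive $H^n(\A^n,\{s_1\cdots s_n=0\},Q)$ of the integral (\ref{int}). It is then invariant under $SL_2(k)\ltimes k^2$, in particular under the Fourier transform. For other chains it is defined by a regularization.

\begin{theorem}\label{T1}
For every chain of lines one has
\begin{multline}\label{main}
\Delta\IE(\ell_0;\ell_1,\dots,\ell_n;\ell_{n+1})=\\
\sum\IE(\ell_0;\ell_{i_1},\dots,\ell_{i_r};\ell_{n+1})\otimes
\prod_{p=0}^r\IE(\ell_{i_p};\ell_{i_p+1},\dots,\ell_{i_{p+1}-1};\ell_{i_{p+1}}).
\end{multline}
The sum is over all $0=i_0<i_1<\dots<i_{r+1}=n+1$ for which $(\ell_0;\ell_{i_1},\dots,\ell_{i_r};\ell_{n+1})$ is a chain.
\end{theorem}

In [G1], formula (\ref{gon}) is the composition law for automorphisms of the path algebra of a complete graph. Formula (\ref{main}) is the same law for the complete multipartite graph whose edges join non-parallel lines. It contains (\ref{gon}), including the divergent cases. To state this, write $\underline a$ for the line $t-a$.

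\begin{theorem}\label{T2}
For all $a_0,\dots,a_{n+1}\in\overline\Q$ one has
\begin{equation}\label{bil}
\IM(a_0;a_1,\dots,a_n;a_{n+1})=\sum_{j=0}^n
\IE(\underline a_0;\partial,\underline a_1,\dots,\partial,\underline a_j;\partial)\,
\IE(\partial;\underline a_{j+1},\partial,\dots,\underline a_n,\partial;\underline a_{n+1}).
\end{equation}
Formula (\ref{main}), applied to the right hand side, becomes (\ref{gon}).
\end{theorem}

{\bf Examples}. Elementary factors are omitted.

i) A triangle ($n=1$) gives the error function.

ii) The rectangle $(\partial;\underline a,\partial+\mu;\underline b)$ gives the exponential integral $\int_0^\infty e^{-\mu s}ds/(s+b-a)$. For $\mu=0$ and $b-a=1$ its regularization is Euler's constant.

iii) Staircases give iterated integrals of the forms $e^{\lambda t}dt/(t-a)$. If $m_i=\partial+\mu_i$, the restricted coproduct of $\IE(m_0;\underline a_1,m_1,\underline a_2,m_2;\underline b)$ is
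\begin{multline*}
\IE(m_0;\underline a_1,m_1;\underline b)\otimes\IE(m_1;\underline a_2,m_2;\underline b)
+\IE(m_0;\underline a_1,m_2;\underline b)\otimes\IE(\underline a_1;m_1,\underline a_2;m_2)\\
+\IE(m_0;\underline a_2,m_2;\underline b)\otimes\IE(m_0;\underline a_1,m_1;\underline a_2).
\end{multline*}

iv) If all lines pass through one point and $A$ is real and positive definite, (\ref{int}) is the volume of a spherical orthoscheme.

\medskip
{\bf 2. The Hopf algebra generated by these integrals}. Let $\cA^T(k)\subset\cA^{\exp}(k)$ be the Hopf algebra of those Nori motives whose simple constituents are Tate. For $k=\overline\Q$ it contains $\cA(\overline\Q)$, which is defined through Voevodsky's category, and conjecturally the two coincide. In the same way Voevodsky's category defines a Hopf subalgebra $\cA^{\exp}_V(\overline\Q)\subset\cA^{\exp}(\overline\Q)$, see s.~5.3.

\begin{theorem}\label{T3}
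a) There is an exact sequence
$$1\longrightarrow P\longrightarrow{\rm Spec}\,\cA^{\exp}(k)\longrightarrow{\rm Spec}\,\cA^T(k)\longrightarrow1,$$
where $P$ is a free pro-unipotent group with generators indexed by $k\sqcup k^*$. The algebra $\cA^{\exp}(k)$ is generated by $\cA^T(k)$ and the elements $\IE$.

b) For $k=\overline\Q$ the elements $\IE$ generate exactly $\cA^{\exp}_V(\overline\Q)$. Its spectrum is an extension of ${\rm Spec}\,\cA(\overline\Q)$ by $P$.
\end{theorem}

Part b) extends to exponential motives the theorem of Kupers, Rudenko and Sierra [KRS, Corollary B] that motivic multiple polylogarithms span $\cA(\overline\Q)$. Its proof uses their theorem.

\medskip
{\bf 3. Elliptic curves}. Let $S$ be a finite nonempty set of points, with tangent vectors, on an elliptic curve $E$. Let $\cA_{E,S}$ be the Hopf algebra of framed objects generated by the unipotent fundamental groupoid of $E-S$, in the set-up of Chapter 6. An {\it elliptic chain} is a sequence in which points of $S$ alternate with independent formal variables $\eta_i$, and which has one end of each kind.

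\begin{theorem}\label{T4}
To each elliptic chain one can attach a series ${\rm I}^E$ in its variables, with coefficients in $\cA_{E,S}$ and with poles only along the diagonals $\eta_i=\eta_j$, so that the following holds.

a) The series ${\rm I}^E$ satisfy (\ref{main}), the sum being over the subsequences which are elliptic chains.

b) The generating series of the iterated integrals from $a_0$ to $a_{n+1}$ on $E-S$ are given by the right hand side of (\ref{bil}), with ${\rm I}^E$ in place of $\IE$ and $\eta_0,\dots,\eta_n$ in place of the $n+1$ lines $\partial$.

c) The coefficients of the series ${\rm I}^E$ generate $\cA_{E,S}$.
\end{theorem}

We have not found a formula of this kind for curves of genus at least two.

\medskip
{\bf 4. Earlier work}. Brown [Br] lifted (\ref{gon}) to a coaction which retains $\zeta(2)$. Dupont [Du] extended it to generic dissection polylogarithms, and Fan [Fa] to Yamamoto's integrals. These results, like [KRS], stay within mixed Tate motives.

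Exponential motives are due to Kontsevich--Soibelman [KS] and Fres\'an--Jossen [FJ]. Motives for Euler's constant and for the exponential integral appear in [FJ]. Chapter 2 adapts the argument by which Goncharov [G3] identifies the Dehn invariant with a motivic coproduct; compare [M] for one-loop Feynman integrals. In Example iv), formula (\ref{main}) is the Dehn invariant of an orthoscheme, whose relation to polylogarithms was found by Rudenko [R]. The link between the Weyl algebra and complete multipartite graphs is due to Boalch [Bo]. For alternating sequences the group law behind (\ref{main}) is essentially that of \'Ecalle's group GARI [E].

For curves of any genus, Goncharov [G4] computed the cobracket modulo products. A coaction at the level of symbols in genus one is given in [BDDPT]. Generating series with poles for elliptic polylogarithms go back to Brown--Levin [BL]. The device of inverting ${\rm ad}\,x$ in Chapter 6 comes from the mould calculus of \'Ecalle, used for one puncture in [LMS].

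\section{The coproduct of a Gaussian integral over an orthant}

We use the notation $H(F,f)$, $L(c,m)$, $\omega$ and $[M;v,f]$ of the Appendix.

\medskip
{\bf 1. The motive}. Let $K\supset k$ be a field and $N$ a finite set. Let $Q=\frac12s^TAs+b^Ts$ be a polynomial on $\A^N_K$, where $A$ is symmetric with entries in $k$. For $I\subset N$ let $Q_I$ be its restriction to the face $\A^I$, and $A_I$ the corresponding submatrix. We call $I$ {\it nondegenerate} if $\det A_I\ne0$. We call $Q$ {\it generic} if $Q_I$ has no critical point for every other $I$.

Let $j:\A^1-0\to\A^1$. There is an exact sequence $0\to\delta_0\to j_!\Q[1]\to\Q[1]\to0$ of perverse motives, where $\delta_0$ is the skyscraper. Put
$$\cF_N=\boxtimes_{i\in N}\,j_!\Q[1],\qquad M(Q)=H(\cF_N,Q),\qquad L_I=H(\boxtimes_{i\in I}\Q[1],Q_I).$$
The sheaf $\cF_N$ has an increasing filtration whose $m$-th quotient is the sum of the shifted constant sheaves on the faces of dimension $m$.

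Let $Q$ be generic. If $I$ is degenerate, $Q_I$ is linear and nonconstant along some vector in $\ker A_I$. So it is a trivial fibration, and the face contributes nothing modulo constants.

If $I$ is nondegenerate, choose a square root $\rho_I$ of $\det A_I$, with $\rho_\emptyset=1$. An affine substitution $s\mapsto z$ with Jacobian $\rho_I$ and linear part over $k$ brings $Q_I$ to the form $c_I+\frac12\sum z_i^2$. Hence the face contributes only in degree zero, and $L_I\cong L(c_I,|I|)$. Denote this isomorphism by $v_I\in\omega(L_I)$. A reflection in the variables $z$ acts by $-1$, so the orthogonal group acts through the determinant, and $v_I$ depends only on $\rho_I$. It does not depend on an ordering of $I$: a transposition changes the sign both of the Jacobian and of the identification $\boxtimes_I\Q[1]=\Q[|I|]$.

Thus $M(Q)$ is a mixed Gaussian motive, and the $v_I$ form a basis of $\omega(M(Q))$. Let $v_I^\vee$ be the dual basis. If $N$ is nondegenerate we put
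$$[Q,\rho_N]=[M(Q);v_N,v_\emptyset^\vee]\in\cA^{\exp}(K).$$

{\bf 2. The matrix coefficients}. Let $J$ be nondegenerate. Write $s=(x,y)$ with $x\in\A^J$. Completing the square gives
\begin{equation}\label{square}
Q(x,y)=Q_J(x+Ty)+(Q/J)(y),
\end{equation}
where $T$ is linear and $Q/J$ is a quadratic polynomial without constant term. Its matrix is the Schur complement of $A_J$. Critical points of $(Q/J)_{I'}$ correspond to those of $Q_{J\cup I'}$, so $Q/J$ is generic if $Q$ is.

\begin{proposition}\label{faces}
Let $Q$ be generic and let $I,J$ be nondegenerate. Then $[M(Q);v_I,v_J^\vee]$ equals $[Q_I/J,\rho_I/\rho_J]$ if $J\subset I$, and is zero otherwise. In particular, if $N$ is nondegenerate,
$$\Delta[Q,\rho_N]=\sum_{I\ {\rm nondegenerate}}[Q_I,\rho_I]\otimes[Q/I,\rho_N/\rho_I].$$
\end{proposition}

{\bf Proof}. The vector $v_I$ comes from the subobject $\cF_I\subset\cF_N$, which involves only the faces contained in $I$. This gives the vanishing.

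Let $J\subset I$. The functional $v_J^\vee$ factors through the quotient $(\boxtimes_J\Q[1])\boxtimes\cF_{I-J}$ of $\cF_I$. The substitution $x\mapsto x+Ty$ preserves this sheaf. By (\ref{square}) and the K\"unneth formula, the corresponding subquotient of $M(Q)$ is $L_J\otimes M(Q_I/J)$. The substitution has Jacobian $1$ and is the identity on $\A^J$. So it carries $v_I$ to $v_J\otimes v_{I-J}$, the latter taken with the root $\rho_I/\rho_J$, and $v_J$ to $v_J\otimes v_\emptyset$. Since $[L_J;v_J,v_J^\vee]=1$, the first assertion follows. The second follows from (\ref{cop}).\eop

\section{Chains of lines}

{\bf 1. Faces of a chain}. Let $Q$ be the polynomial (\ref{Q}) of a chain, and $N=\{1,\dots,n\}$. The constant terms of the lines may lie in an extension of $k$. For $I=\{i_1<\dots<i_r\}$ put $i_0=0$ and $i_{r+1}=n+1$. Clearly $Q_I$ is the polynomial (\ref{Q}) of the subsequence $(\ell_0;\ell_{i_1},\dots,\ell_{i_r};\ell_{n+1})$. The sequences $(\ell_{i_p};\ell_{i_p+1},\dots;\ell_{i_{p+1}})$ are called the {\it arcs} of $I$.

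\begin{lemma}\label{green}
a) $\det A_I=\prod_{p=0}^r[\ell_{i_p},\ell_{i_{p+1}}]/[\ell_0,\ell_{n+1}]$. So $I$ is nondegenerate if and only if the subsequence is a chain.

b) In this case $Q/I$ is the sum of the polynomials (\ref{Q}) of the arcs of $I$.

c) If the lines are distinct, $Q$ is generic.
\end{lemma}

{\bf Proof}. Write $[ij]=[\ell_i,\ell_j]$ and $\infty=n+1$. Parts a) and b) are identities of rational functions, so we may assume that no two lines are parallel.

Let first $I=\{m\}$. The Pl\"ucker relation $[ab][cd]-[ac][bd]+[ad][bc]=0$ gives, for $i\le j$,
$$A_{ij}-\frac{A_{im}A_{jm}}{A_{mm}}=
\begin{cases}[0i][jm]/[0m],&j<m,\\ 0,&i<m<j,\\ [mi][j\infty]/[m\infty],&m<i.\end{cases}$$
For $i<m$ the coefficient of $s_i$ in $Q/I$ is the value at $O$ of $\ell_i-([0i]/[0m])\ell_m$. This function commutes with $\ell_0$, so it is constant on the line $\ell_0=0$. Its value is therefore that of $\ell_i$ at the point $\ell_0=\ell_m=0$. The case $i>m$ is symmetric. This proves b) for $I=\{m\}$.

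In general we eliminate $s_{i_1},s_{i_2},\dots$ in turn. This gives b). The successive pivots are $[i_{p-1}i_p][i_p\infty]/[i_{p-1}\infty]$, and their product gives a).

c) If $I$ is degenerate, two neighbors $\ell_i,\ell_j$ of the subsequence are parallel. Suppose that $i,j\in I$, and write $\ell_j=\kappa\ell_i+\gamma$ with $\gamma\ne0$. The $j$-th row of $A_I$ is $\kappa$ times the $i$-th row. Hence $(\partial/\partial s_j-\kappa\,\partial/\partial s_i)Q_I=\gamma\ne0$. If instead one of the two is an end of the chain and the other is $\ell_i$, the $i$-th row of $A_I$ is zero, and $\partial Q_I/\partial s_i=\ell_i(O)\ne0$.\eop

{\bf 2. Regularization}. Fix a total order on the set of directions in the plane, with the direction of $\partial$ first. Given a chain, replace each $\ell_i$, $0\le i\le n+1$, by $\ell_i+\varepsilon_i$, where the $\varepsilon_i$ are independent variables. The new lines are distinct, so their polynomial $Q_\varepsilon$ is generic. All critical values $c_I$ are polynomials in the $\varepsilon_i$.

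Using Lemma \ref{sp}, we specialize the $\varepsilon_i$ to zero one at a time. They are taken in the order of the directions of the $\ell_i$, and by increasing $i$ within one direction. We denote by $M(\ell_0,\dots,\ell_{n+1})$ the resulting specialization of $M(Q_\varepsilon)$, and put
$$\IE(\ell_0;\ell_1,\dots,\ell_n;\ell_{n+1})={\rm Sp}\,[Q_\varepsilon,\rho],$$
with $\rho$ as in (\ref{int}). By Lemma \ref{sp}b) there is an epimorphism
\begin{equation}\label{epi}
M(\ell_0,\dots,\ell_{n+1})\longrightarrow H(\cF_N,Q).
\end{equation}
If the lines are distinct, it sends the basis $v_I$ to the basis $v_I$. So in this case $\IE=[Q,\rho]$.

\medskip
{\bf 3. Proof of Theorem \ref{T1}}. For a nondegenerate $I$ let $\rho_I$ be the number $\rho$ of the subsequence. Then $\rho_N/\rho_I$ is the product of the numbers $\rho$ of the arcs. By the K\"unneth formula, the class of a sum of polynomials in disjoint variables is the product of their classes. So Proposition \ref{faces} and Lemma \ref{green} give (\ref{main}) for the lines $\ell_i+\varepsilon_i$.

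Now apply the Hopf algebra homomorphism ${\rm Sp}$. Each factor is defined over the field generated by the $\varepsilon_i$ of its own lines, so specializing the other variables does not affect it. Its own variables are specialized in the order prescribed for its own chain. Hence it specializes to the corresponding $\IE$.\eop

The same argument shows that {\it every coefficient $[M(\ell_0,\dots,\ell_{n+1});v_I,v_J^\vee]$ is either zero or a product of elements $\IE$.}

\section{Iterated integrals on the line}

In this chapter we prove Theorem \ref{T2}. Denote the right hand side of (\ref{bil}) by $R(a_0;a_1,\dots,a_n;a_{n+1})$.

\medskip
{\bf 1. The coproduct of $R$}. By (\ref{main}), a term of $\Delta R$ is given by a subsequence $(a_0;a_{i_1},\dots,a_{i_r};a_{n+1})$, a choice of one line $\partial$ in each of its $r+1$ arcs, and a marked arc, namely the one containing the $j$-th line $\partial$. The left factor depends only on the subsequence and the marked arc. Its sum over the marked arcs is $R$ of the subsequence. The right factor does not depend on the marked arc. Its sum over the chosen lines $\partial$ is the product of the $R$'s of the arcs. So $R$ satisfies (\ref{gon}).

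\medskip
{\bf 2. Distinct points}. In the definition of $R$ the variables attached to the lines $\partial$ are specialized first. At that stage the points $a_i+\varepsilon_i$ are distinct elements of an extension of $k$. In this subsection we call them $a_i$.

Consider the chain $(\partial-1;\underline a_0,\partial,\underline a_1,\dots,\underline a_n,\partial;\underline a_{n+1})$, with variables $u_0,s_0,\dots,u_n,s_n$. Its polynomial is
$$Q=\sum_{i=0}^nu_i(t_i-a_i)+t_0-a_{n+1},\qquad t_i=a_{n+1}+s_i+\dots+s_n.$$
Let $\cF'$ be the quotient of $\cF_N$ in which the factor at $u_0$ is $\Q[1]$. Let $M'$ be obtained from $H(\cF',Q_\varepsilon)$ by specializing the variables of the lines parallel to $\partial$. The weight $2$ part of $\omega(M')$ has the basis $w_j=v_{\{u_0,s_j\}}$, $0\le j\le n$. By Proposition \ref{faces} and Lemma \ref{green},
$$R=\Bigl[M';v_N,\sum_jw_j^\vee\Bigr].$$

Lemma \ref{sp}b) gives an epimorphism $M'\to H(\cF',Q)$. Since the $a_i$ are distinct, the hyperplanes $s_i=0$ and $t_i=a_i$ have normal crossings. Lemma \ref{red} removes the variables $u_i$, and yields
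$$H(\cF',Q)=H^n(X,Y)(-1)\otimes L(a_0-a_{n+1},0).$$
Here $X=\prod_{i=1}^n(\A^1-a_i)$ and $Y=\bigcup_{i=0}^n\{t_i=t_{i+1}\}$, with $t_0=a_0$ and $t_{n+1}=a_{n+1}$. The motive $H^n(X,Y)$, framed by $\bigwedge d\log(t_i-a_i)$ and by the simplex, represents $\IM(a_0;a_1,\dots,a_n;a_{n+1})$; see [G2] and [DG, \S3].

The vector $v_N$ maps to the class of the form, up to sign. The vector $w_j$ maps to the class of the $j$-th vertex of the simplex, on which the framing is $\pm1$. This sign does not depend on $j$. Indeed, the part of $\cF'$ supported on $u_1=\dots=u_n=0$ gives the cohomology of $\A^n$ relative to the faces of the simplex. Permutations of $s_0,\dots,s_n$ preserve this sheaf and the restriction of $Q$, and they permute the images of the $w_j$. They act trivially, because the sign character on the cohomology of the simplex cancels the sign character on $\boxtimes\,\Q[1]$.

Therefore $R=\kappa_n\IM$, where the sign $\kappa_n$ depends only on $n$. Comparing the components of degree $(n-1,1)$ of the coproducts gives $\kappa_n=\kappa_1^n$. Changing the sign of the isomorphism $L(0,2)\cong\Q(-1)$ replaces $\kappa_1$ by $-\kappa_1$. We fix it so that $\kappa_1=1$.

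\medskip
{\bf 3. Arbitrary points}. It remains to show that specializing $\varepsilon_0,\varepsilon_1,\dots,\varepsilon_{n+1}$, in this order, turns $\IM(a_0+\varepsilon_0;\dots;a_{n+1}+\varepsilon_{n+1})$ into $\IM(a_0;\dots;a_{n+1})$. Both elements lie in $\cA(\overline\Q)$, so we may compare their Hodge realizations [DG]. We use Goncharov's specialization theorem [G2]: a family of framed iterated integrals specializes to the integral of the limit points, provided that the latter converges.

Nothing collides at the step $\varepsilon_0\to0$. The step $\varepsilon_{n+1}\to0$ is the definition of a tangential base point. Consider the step $\varepsilon_j\to0$, where $1\le j\le n$. By translation assume that $a_0=0$. The end point $b$ is still distinct from all other points. For words $u,w$ and a letter $z$ we have the shuffle identity
\begin{equation}\label{sh}
uzw=\sum_{u=u'u''}(-1)^{|u''|}\,u'\ast\bigl(z(\widetilde{u''}\ast w)\bigr),
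\end{equation}
where $\ast$ is the shuffle product and the tilde reverses a word. It is preserved when letters are identified.

Take for $z$ the first letter with a nonzero limit, if there is one. The specialization theorem applies to the words starting with $z$. So only the initial subwords whose letters all tend to $0$ remain. They have the form $0\cdots0$ or $0\cdots0\,\varepsilon_j$, and the former do not involve $\varepsilon_j$. Applying (\ref{sh}) with $z=\varepsilon_j$ reduces the latter to
$$\IM(0;\varepsilon_j,\underbrace{0,\dots,0}_{i-1};b)=-{\rm Li}_i(b/\varepsilon_j).$$
By the inversion relation ${\rm Li}_i(z)+(-1)^i{\rm Li}_i(1/z)=-\log^i(z)/i!$ for framed objects, this specializes to $\log^i(b)/i!=\IM(0;0,\dots,0;b)$, as required.\eop

\section{The Galois group}

Put $U={\rm Spec}\,\cA^{\exp}(k)$ and $U^T={\rm Spec}\,\cA^T(k)$. The map $U\to U^T$ is surjective, since classical motives form a full subcategory closed under subobjects. The assertions of Theorem \ref{T3} can be checked after extending scalars to $\C$.

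\medskip
{\bf 1. The Laplace transform}. Let $\cD$ be the category of connections on ${\rm Spec}\,\C[\tau^{\pm1}]$ which are iterated extensions of the rank one connections with solutions $e^{-c\tau}\tau^{m/2}$, where $c\in k$ and $m\in\Z$. Put $t=\sqrt\tau$. The groups $H^1_{DR}$ of these rank one connections, taken together, have the basis
\begin{equation}\label{forms}
e^{-ct^2}\frac{dt}t\quad(c\in k),\qquad e^{-ct^2}dt\quad(c\in k^*).
\end{equation}
The groups $H^2_{DR}$ vanish. Hence the unipotent radical $P$ of the differential Galois group of $\cD$ is free on generators indexed by $k\sqcup k^*$. Every object of $\cD$ can be put in a triangular form whose solutions are combinations of the functions $e^{-c\tau}\tau^{m/2}$ times iterated integrals of the forms (\ref{forms}).

The Laplace transform (Appendix, s.~2) is an exact tensor functor $\Lambda:\cG(k)\to\cD$. After identifying fiber functors over $\C$, it gives a homomorphism $P\to U_\C$.

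\begin{lemma}\label{image}
The image of $P$ is the kernel of $U_\C\to U^T_\C$.
\end{lemma}

{\bf Proof}. Classical motives have trivial Laplace transform, so the image lies in the kernel. A closed subgroup of a pro-unipotent group is determined by its invariants in the regular representation. It is therefore enough to show that for $M\in\cG(k)$ the kernel fixes all $P$-invariant vectors of $M$.

These vectors correspond to the maximal semisimple subobject of $\Lambda M$. The Laplace transform is fully faithful on perverse sheaves modulo constants. So the maximal trivial subobject of $\Lambda M$ is the image of ${\rm Hom}(\delta_0,\Pi M)$, computed in perverse sheaves. This space is the realization of the classical motive $H=H^0(i_0^!\Pi M)$, where $i_0$ is the inclusion of $0$, and the adjunction map $i_{0*}H\to\Pi M$ is a monomorphism of motives.

Apply this to the twists of $M$ by the objects $L(c,m)$. We find that the maximal semisimple subobject of $\Lambda M$ comes from a sum of submotives $L(c,m)\otimes H$, where each $H$ is classical with Tate constituents. The kernel of $U\to U^T$ acts trivially on them.\eop

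{\bf 2. Proof of Theorem \ref{T3}a)}.

\begin{lemma}\label{faith}
The group $P$ acts faithfully on the family of motives $M(\ell_0,\dots,\ell_{n+1})$.
\end{lemma}

{\bf Proof}. Let $P'$ be the kernel of the action. It is normal in the Galois group of $\cD$. Let $\omega_1,\dots,\omega_r$ be forms from (\ref{forms}), with exponents $c_1,\dots,c_r$. Assume that all $\alpha_i=c_1+\dots+c_i$ have positive real part.

Take the chain $(\partial;\partial+2\alpha_1t,\dots,\partial+2\alpha_rt;t-1)$, with variables $s_i$. Whenever $\omega_i$ has a pole, insert the line $t$, with variable $u_i$, before $\partial+2\alpha_it$. Let $n$ be the total number of variables. Formula (\ref{Q}) gives
$$Q=\sum u_it_i+\sum_{i=1}^r\alpha_i(t_i^2-t_{i+1}^2),\qquad t_i=1+s_i+\dots+s_r.$$
The orthant is a rapid decay cycle for $\tau>0$, and
$$\int_{s_i,u_i\ge0}e^{-\tau Q}\,ds\,du=\tau^{-n/2}e^{\alpha_r\tau}F_r(\tau),\qquad
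F_r(\tau)=\int_{t_1>\dots>t_r>\sqrt\tau}\omega_1(t_1)\cdots\omega_r(t_r).$$
The left hand side is a solution of $\Lambda H(\cF_N,Q)$. By (\ref{epi}), the group $P'$ fixes $F_r$. Likewise it fixes $F_1,\dots,F_{r-1}$.

The vector $(1,F_1,\dots,F_r)$ solves the system $dy_0=0$, $dy_i=-y_{i-1}\omega_i$. After the $y_i$ are rescaled by functions $e^{-c\tau}\tau^{m/2}$, this system is an object of $\cD$. Its successive extensions are nonsplit, so its solution space has a unique maximal proper subrepresentation, namely $y_0=0$. The $P'$-invariants form a subrepresentation which is not contained in it. So $P'$ fixes all solutions.

In particular $P'$ fixes the iterated integrals of $\omega_2\cdots\omega_r$. This word is arbitrary, since $c_1$ can be taken to be a large integer. Hence $P'=1$.\eop

The two lemmas give the exact sequence. By Theorem \ref{T1}, the subalgebra generated by $\cA^T(k)$ and the $\IE$ is a Hopf subalgebra, so it defines a quotient of $U$. The kernel of this quotient lies in $P$. By the last statement of Chapter 3, it acts trivially on all $M(\ell_0,\dots,\ell_{n+1})$. By Lemma \ref{faith} it is trivial.\eop

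{\bf 3. Proof of Theorem \ref{T3}b)}. Let $\mathcal T$ be the thick subcategory of Voevodsky motives over $\A^1_{\overline\Q}$ generated by the Tate twists of $\Q$ and of the translates of $\delta_0$ and $\chi$. Here $\chi$ is the anti-invariant part of the direct image of $\Q$ under $z\mapsto z^2/2$. The category $\mathcal T$ is stable under duality. It is also stable under convolution, because the square of $\chi$ is a summand of the direct image of $\Q$ under $xy:\A^2\to\A^1$, which is a trivial $\mathbb G_m$-bundle outside $0$.

The subquotients of the perverse cohomology of the Nori realizations of objects of $\mathcal T$ thus form a Tannakian subcategory $\cG_V\subset\cG(\overline\Q)$. By definition, $\cA_V^{\exp}(\overline\Q)$ is its Hopf algebra.

The filtration by faces and the nearby cycles exist for Voevodsky motives [A] and commute with the realization [Tu]. So $M(\ell_0,\dots,\ell_{n+1})\in\cG_V$. The proofs of Lemmas \ref{image} and \ref{faith} now apply to $\cG_V$. They show that its unipotent group is an extension by $P$ of the unipotent group of its classical objects, and that $\cA_V^{\exp}(\overline\Q)$ is generated by the classical objects and the $\IE$.

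The functor of unipotent vanishing cycles at $0$ is exact, kills constants, and is the identity on classical motives. It sends the generators of $\mathcal T$ to Tate objects or to zero. Hence each classical object of $\cG_V$ is a subquotient of the realization of a mixed Tate motive in the sense of [DG]. These realizations form a full subcategory closed under subquotients [DG, 2.14]. So the classical part of $\cA_V^{\exp}(\overline\Q)$ is $\cA(\overline\Q)$. By [KRS] it is spanned by the $\IM$, and by Theorem \ref{T2} these are polynomials in the $\IE$.\eop

\section{Punctured elliptic curves}

{\bf 1. The set-up}. We work in a Tannakian category with weights in which the unipotent fundamental groupoid of $E-S$, with its tangential base points and local loops, is defined. Examples are mixed Hodge structures and systems of realizations [D]. The fiber functor is the Betti realization of ${\rm gr}^W$. The group ${\rm Spec}\,\cA_{E,S}$ is the image, in the automorphisms of the groupoid, of the subgroup acting trivially on pure objects. As in [G1], the coproduct of a function $f$ on it is $(\Delta f)(h,g)=f(gh)$.

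The fiber functor identifies each completed space of paths from $a$ to $b$ with
$$T=\Q\langle\langle x,y,e_s\ (s\in S)\rangle\rangle\Big/\Bigl([x,y]-\sum_se_s\Bigr).$$
Here $x,y$ is a basis of $H_1(E)$, of weight $-1$, and the $e_s$ have weight $-2$. Let $g$ be a point of the group with values in a $\Q$-algebra $R$. It acts on loops at $a$ by an automorphism $g_a$, and sends the path $1$ from $a$ to $b$ to a series $\Phi_{ab}(g)$. The coefficients of $\Phi_{ab}$ are the framed iterated integrals. Compatibility with the composition of paths and with the local loops gives
$$g_a(e_s)=\Phi_{as}e_s\Phi_{as}^{-1},\qquad\Phi_{ab}\Phi_{bc}=\Phi_{ac},\qquad
\Phi_{ab}(gh)=g_a(\Phi_{ab}(h))\Phi_{ab}(g).$$

{\bf 2. A localization}. Let $B=\prod_{n\ge0}B_n$, where $B_n$ is the free module on the words $e_{a_1}\cdots e_{a_n}$ over $R[[\eta_0,\dots,\eta_n]][(\eta_i-\eta_j)^{-1},\,i<j]$. The product concatenates words and multiplies coefficients as $f(\eta_0,\dots,\eta_m)f'(\eta_m,\dots,\eta_{m+n})$. Map $T\widehat\otimes R$ to $B$ by
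$$x\longmapsto\eta_0\in B_0,\qquad e_s\longmapsto e_s,\qquad y\longmapsto(\eta_0-\eta_1)^{-1}\sum_se_s.$$
Fix $o\in S$. The algebra $T$ is free on $x$, $y$ and the $e_s$ with $s\ne o$, and the images of $y$ and of these $e_s$ form a basis of $B_1$. So the map is injective, and we treat it as an inclusion. The generating series in Theorem \ref{T4}b) is the coefficient of $e_{a_1}\cdots e_{a_n}$ in $\Phi_{a_0a_{n+1}}\in B$. The coefficients of a series with poles are, by definition, those obtained after clearing denominators.

On $B_n$ the operator ${\rm ad}\,x$ is multiplication by $\eta_0-\eta_n$, so it is invertible on $B_{\ge1}$. The Lie series $g_o(x)-x$ and $g_o(y)-y$ have weights $\le-2$, hence lie in $B_{\ge1}$. Solving $[x,\Psi_o]=\Psi_o\cdot(g_o(x)-x)$ degree by degree, we find a unique $\Psi_o(g)\in1+B_{\ge1}$ with
$$g_o(x)=\Psi_o^{-1}x\Psi_o.$$
Put $\Psi_a=\Psi_o\Phi_{oa}$. We define
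$${\rm I}^E(\eta_0;a_1,\eta_1,\dots,a_n,\eta_n;a)\qquad\mbox{and}\qquad{\rm I}^E(a;\eta_0,a_1,\dots,\eta_{n-1},a_n;\eta_n)$$
as the coefficients of $e_{a_1}\cdots e_{a_n}$ in $\Psi_a$ and in $\Psi_a^{-1}$ respectively. For $n=0$ they are exponentials, not necessarily equal to $1$.

\medskip
{\bf 3. Proof of Theorem \ref{T4}}. Part b) is the identity $\Phi_{ab}=\Psi_a^{-1}\Psi_b$.

Define an algebra endomorphism $F_g$ of $B$ as follows. In $f(\eta_0,\dots,\eta_n)e_{a_1}\cdots e_{a_n}$ replace each $e_a$ by $\Psi_a(g)e_a\Psi_a(g)^{-1}$. Then evaluate $f$ at the variables situated at the two ends and at the $n-1$ junctions of the product. These variables are distinct, since every factor lies in $B_{\ge1}$. So the poles of $f$ cause no difficulty. We claim that
\begin{equation}\label{F}
F_g(w)=\Psi_o(g)\,g_o(w)\,\Psi_o(g)^{-1},\qquad w\in T.
\end{equation}
This holds for $x$ and for $e_s$ by the definitions. For $w=y$ both sides lie in $B_{\ge1}$ and have the same commutator with $x$, so they are equal. Both sides are homomorphisms which respect the weight filtration, if $\eta_i$ is given weight $-1$. This proves (\ref{F}).

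Apply (\ref{F}) to $w=h_o(x)$. It shows that $F_g(\Psi_o(h))\Psi_o(g)$ has the property defining $\Psi_o(gh)$. Applying (\ref{F}) also to $w=\Phi_{oa}(h)$, we obtain
$$\Psi_a(gh)=F_g(\Psi_a(h))\,\Psi_a(g),\qquad\Psi_a(gh)^{-1}=\Psi_a(g)^{-1}F_g(\Psi_a(h)^{-1}).$$
Take the coefficient of a word. In a term on the right, the letters and the variables coming from $\Psi_a(h)^{\pm1}$ form an alternating subsequence. Each arc from a variable to a point $s$ contributes a coefficient of $\Psi_s(g)$. Each arc from $s$ to a variable contributes a coefficient of $\Psi_s(g)^{-1}$. This is a).

Finally, the $\Psi_a$ are polynomial in the coefficients of the action of $g$. Conversely, b) and (\ref{F}) recover these coefficients from the $\Psi_a^{\pm1}$. This gives c).\eop

\section{Appendix. Exponential motives and specialization}

{\bf 1. Perverse motives}. For a variety $X$ over a field $K$ of characteristic zero, let $\cM(X)$ be the category of perverse Nori motives with rational coefficients. We use the following results of [IM], [Te] and [Tu]. The categories $D^b\cM(X)$ have the six operations and unipotent nearby and vanishing cycles. They receive a functor from Voevodsky motives which commutes with the operations. Objects of $\cM(X)$ have a weight filtration with semisimple quotients. The Betti and Hodge realizations are conservative and $t$-exact, and commute with the operations. So the vanishing of an object, or the invertibility of a morphism, can be checked on perverse sheaves.

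\medskip
{\bf 2. Exponential motives}. Following [KS, \S4], let $\cE(K)$ be the quotient of $\cM(\A^1_K)$ by the Serre subcategory of constant objects. Modulo constants, the additive convolutions ${\rm sum}_!(M\boxtimes M')$ and ${\rm sum}_*(M\boxtimes M')$ agree and are perverse. This makes $\cE(K)$ a tensor category with an exact product and unit $\delta_0$. The {\it classical} motives are those supported at $0$.

Let $a:\A^1\to{\rm Spec}\,K$. The cone $\Pi M$ of $a^*a_*M\to M$ is perverse, and $a_*\Pi M=0$. Hence ${\rm Hom}_{\cE}(M',M)={\rm Hom}(M',\Pi M)$. The same holds for perverse sheaves.

For $F\in\cM(X)$ and $f:X\to\A^1$ put $H(F,f)={}^pH^0f_*F\in\cE(K)$. If $X$ is smooth of dimension $n$ and $F$ is the extension by zero of $\Q[n]$ from the complement of a divisor $Y$, this object is denoted $H^n(X,Y,f)$.

For $K\subset\C$, take the regular holonomic $D$-module of $M$, apply the Fourier transform, and restrict to $\tau\ne0$. This gives an exact tensor functor $\Lambda$ to connections, which is fully faithful on complex perverse sheaves modulo constants [Ka, Ch.~12]. The integrals $\int_\Gamma e^{-\tau f}\theta$ of $n$-forms $\theta$ over rapid decay cycles $\Gamma$ are solutions of $\Lambda H^n(X,Y,f)$; see [FJ].

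\begin{lemma}\label{red}
Let $h$ be a function on $X$. Let $i$ and $j'$ be the inclusions of $h=0$ and $h\ne0$, and let $u$ be the coordinate on $\A^1$. Modulo constants,
$$(f+uh)_*(F\boxtimes\Q[1])=f_*i_*i^!F[1],\qquad(f+uh)_*(F\boxtimes j_!\Q[1])=f_*j'_*j'^*F.$$
\end{lemma}

{\bf Proof}. This is the usual dimensional reduction. Use the triangle $i_*i^!F\to F\to j'_*j'^*F$. Over $h\ne0$ the function $f+uh$ is a coordinate along $\A^1$, so the direct image of $j'_*j'^*F\boxtimes\Q$ is constant. Over $h=0$ the function does not involve $u$, and $a_*\Q=\Q$, $a_*j_!\Q=0$. Both formulas follow.\eop

{\bf 3. Mixed Gaussian motives}. Let $K\supset k$ and $G=H(\Q[1],z^2/2)$. Since $(z_1^2+z_2^2)/2$ is a product of two linear forms, Lemma \ref{red} gives $G^{\otimes2}\cong\Q(-1)$, canonically up to sign. The objects $L(c,m)=\delta_c\otimes G^{\otimes m}$, where $c\in K$ and $m\in\Z$, are invertible, pairwise non-isomorphic, and pure of weight $m$. Their iterated extensions form a Tannakian category $\cG(K)$ with the fiber functor
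$$\omega(M)=\bigoplus_{c,m}{\rm Hom}(L(c,m),{\rm gr}^W_mM).$$
Its group is the semidirect product of the torus with character group $K\times\Z$ and a pro-unipotent group $U$. We put $\cA^{\exp}(K)=\mathcal O(U)$. For $v\in\omega(M)$ and $f\in\omega(M)^\vee$, the framed object $[M;v,f]$ is the function $g\mapsto f(gv)$ on $U$. If $b$ runs through a basis of $\omega(M)$, then
\begin{equation}\label{cop}
\Delta[M;v,f]=\sum_b[M;b,f]\otimes[M;v,b^\vee].
\end{equation}
We use cohomology, so these framed objects are dual to those of [G1].

\medskip
{\bf 4. Specialization}. Let $\psi$ be the functor of unipotent nearby cycles at $\varepsilon=0$. Let $\cG'\subset\cG(K(\varepsilon))$ consist of the objects whose constituents $L(c,m)$ have $c\in K[\varepsilon]$.

\begin{lemma}\label{sp}
a) The functor $\psi:\cG'\to\cG(K)$ is an exact tensor functor commuting with $\omega$. So it induces a homomorphism ${\rm Sp}$ of Hopf algebras. It commutes with extensions of $K$ and is the identity on objects defined over $K$.

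b) Let $X$ be an affine $K$-variety, $F\in\cM(X)$ and $f_\varepsilon\in\mathcal O(X)[\varepsilon]$. There is an epimorphism $\psi H(F,f_\varepsilon)\to H(F,f_0)$, natural in $F$. It is the evident isomorphism if the family becomes constant after translations of the source and the target.
\end{lemma}

{\bf Proof}. a) The functor $\psi$ is exact, preserves constants, commutes with extensions of $K$, and is the identity on constant families. Translation by $c(\varepsilon)$ makes $L(c,m)$ a constant family, so $\psi L(c,m)=L(c(0),m)$. Hence $\psi$ preserves the weight filtration and commutes with $\omega$.

The natural maps $\psi M\boxtimes\psi M'\to\psi(M\boxtimes M')$ and ${\rm sum}_!\psi\to\psi\,{\rm sum}_!$ of [A] make $\psi$ a lax tensor functor. The resulting map is an isomorphism for the objects $L(c,m)$, again by translation. By exactness it is an isomorphism for all objects of $\cG'$.

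b) The complex $C=(f_\varepsilon,\varepsilon)_*(F\boxtimes\Q[1])$ on $\A^2$ lies in perverse degrees $\le0$, by Artin vanishing. Let $i$ be the inclusion of $\varepsilon=0$. Base change gives $i^!C[1](1)=f_{0*}F$. The functor $i^![1]$ is right $t$-exact, so
$$H(F,f_0)={}^pH^1\bigl(i^!\,{}^pH^0C\bigr)(1).$$
This is the cokernel of the variation map from the vanishing cycles of ${}^pH^0C$ to its nearby cycles $\psi H(F,f_\varepsilon)$. For a constant family the vanishing cycles are zero.\eop

\bigskip\noindent{\bf REFERENCES}
\begin{itemize}
\item[{[A]}] Ayoub J.: {\it Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique, II}. Ast\'erisque 315 (2007).
\item[{[Bo]}] Boalch P.: {\it Simply-laced isomonodromy systems}. Publ. Math. IH\'ES 116 (2012).
\item[{[BDDPT]}] Broedel J., Duhr C., Dulat F., Penante B., Tancredi L.: {\it Elliptic symbol calculus: from elliptic polylogarithms to iterated integrals of Eisenstein series}. JHEP 08 (2018), 014.
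\item[{[Br]}] Brown F.: {\it Mixed Tate motives over $\Z$}. Ann. of Math. 175 (2012). arXiv:1102.1312.
\item[{[BL]}] Brown F., Levin A.: {\it Multiple elliptic polylogarithms}. arXiv:1110.6917.
\item[{[D]}] Deligne P.: {\it Le groupe fondamental de la droite projective moins trois points}. In: Galois groups over $\Q$, MSRI Publ. 16 (1989).
\item[{[DG]}] Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques de Tate mixte}. Ann. Sci. ENS 38 (2005).
\item[{[Du]}] Dupont C.: {\it The combinatorial Hopf algebra of motivic dissection polylogarithms}. arXiv:1307.3177.
\item[{[E]}] \'Ecalle J.: {\it ARI/GARI, la dimorphie et l'arithm\'etique des multiz\^etas: un premier bilan}. J. Th\'eor. Nombres Bordeaux 15 (2003).
\item[{[Fa]}] Fan K.-Y.: {\it Coproduct formula for motivic version of Yamamoto's integral}. arXiv:2406.08127.
\item[{[FJ]}] Fres\'an J., Jossen P.: {\it Exponential motives}. Book manuscript.
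\item[{[G1]}] Goncharov A.B.: {\it Galois symmetries of fundamental groupoids and noncommutative geometry}. Duke Math. J. 128 (2005). math/0208144.
\item[{[G2]}] Goncharov A.B.: {\it Periods and mixed motives}. math/0202154.
\item[{[G3]}] Goncharov A.B.: {\it Volumes of hyperbolic manifolds and mixed Tate motives}. J. Amer. Math. Soc. 12 (1999).
\item[{[G4]}] Goncharov A.B.: {\it Hodge correlators}. J. Reine Angew. Math. 748 (2019).
\item[{[IM]}] Ivorra F., Morel S.: {\it The four operations on perverse motives}. J. Eur. Math. Soc. 26 (2024).
\item[{[Ka]}] Katz N.: {\it Exponential sums and differential equations}. Ann. of Math. Studies 124 (1990).
\item[{[KS]}] Kontsevich M., Soibelman Y.: {\it Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}. Commun. Number Theory Phys. 5 (2011).
\item[{[KRS]}] Kupers A., Rudenko D., Sierra I.: {\it Mixed Tate motives over number fields}. arXiv:2608.26392.
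\item[{[LMS]}] Lochak P., Matthes N., Schneps L.: {\it Elliptic multizetas and the elliptic double shuffle relations}. Int. Math. Res. Not. (2021).
\item[{[M]}] Mounoud U.: {\it Motivic Galois theory for one-loop Feynman integrals in momentum space}. arXiv:2605.20106.
\item[{[R]}] Rudenko D.: {\it On the Goncharov depth conjecture and a formula for volumes of orthoschemes}. J. Amer. Math. Soc. 36 (2023).
\item[{[Te]}] Terenzi L.: {\it Tensor structure on perverse Nori motives}. Preprint, 2024.
\item[{[Tu]}] Tubach S.: {\it On the Nori and Hodge realisations of Voevodsky motives}. arXiv:2309.11999.
\end{itemize}

\end{document}
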